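\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The critical mass of a steady flow]{The critical mass for suppression of blow-up in the 3D Patlak-Keller-Segel system via a general steady flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong shear flow prevents blow-up in the 3D Patlak-Keller-Segel system only up to the cell mass $16\pi^2$, while a strong mixing flow does so for every mass. We determine the threshold for a general steady incompressible flow $u$, with no assumption of symmetry, integrability or mixing. Under non-degeneracy conditions it equals $8\pi L(u)$, where $L(u)$ is the infimum of an explicit effective length over the closed streamlines of $u$. Below this mass the solutions are global and bounded for every velocity field $v$ such that $v/A$ is close to $u$ in $L^1$ and $A$ is large. Above it there is a fixed initial density for which the solutions driven by $Au$ are unbounded as $A\to\infty$, and arbitrarily small perturbations of $v/A$ cause finite-time blow-up. In particular, a non-degenerate flow suppresses blow-up in this sense at every mass if and only if it has no elliptic closed streamline. The suppression result also holds for the system coupled with the full Navier-Stokes equations and the non-slip boundary condition, at small Reynolds number and large P\'eclet number.
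\end{abstract}

\maketitle

\section{Introduction}

Consider the three-dimensional parabolic-elliptic Patlak-Keller-Segel (PKS) system in a moving fluid:
\begin{equation}\label{pks}
\left\{
\begin{array}{l}
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
\Delta c+n-c=0,\qquad \nabla\cdot v=0,\\
n|_{t=0}=n_{\rm in}\geq 0.
\end{array}
\right.
\end{equation}
The unknowns are the cell density $n$ and the chemoattractant density $c$, and $v$ is the fluid velocity. The domain $\Omega$ is either $\T^3$, with $\T=\R/2\pi\mathbb Z$, or a smooth connected open subset of $\T^3$, such as the channel $\T\times(-1,1)\times\T$. In the second case $v$ is tangent to $\partial\Omega$ and, as in \cite{CWW1},
\begin{equation}\label{bc}
n=c=0\quad\text{on }\partial\Omega .
\end{equation}
We write $M=\|n_{\rm in}\|_{L^1}$ for the initial cell mass.

For $v=0$ this is the model of Patlak \cite{Patlak} and Keller-Segel \cite{KS}. In the plane, solutions are global exactly when $M\le8\pi$ \cite{Wei}. In three dimensions no positive mass excludes blow-up \cite{Nagai95}. A strong flow changes this picture, and the known results fall into three groups.

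{\bf I. Flows that work for every mass.} Kiselev-Xu \cite{KX} proved that $v=Au$ with $A$ large suppresses blow-up if $u$ is relaxation enhancing. By \cite{CKRZ}, this means that $u\cdot\nabla$ has no non-constant eigenfunction in $H^1$. Iyer-Xu-Zlato\v s \cite{IXZ} extended the result to flows with small dissipation time, and Feng-Shi-Wang \cite{FSW} treated planar helical flows.

{\bf II. Shear flows.} Bedrossian-He \cite{BH} showed that a strong shear flow removes one dimension from the problem. On $\T^3$ it suppresses blow-up when $M<16\pi^2$, and solutions that do not depend on the streamwise variable show that this number cannot be raised.

{\bf III. Coupled systems near the Couette flow.} Cui-Wang-Wang \cite{CWW1} coupled \eqref{pks} with the linearized Navier-Stokes equations in a channel. They obtained global solutions for small mass and asked for the optimal threshold. The nonlinear coupling was treated for $M<\frac{24}5\pi^2$ on $\T\times\R\times\T$ in \cite{CWW2}, for $M<\frac{8\pi}9$ in a channel in \cite{CWWWY}, and up to the sharp value $16\pi^2$ in a periodic setting by Cui-Wang-Wang-Wei \cite{CWWW}.

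These results concern either flows that mix the whole domain or flows with a symmetry that permits a Fourier decomposition. A steady three-dimensional flow is in general of neither kind. It has chaotic regions next to vortex tubes filled with invariant tori, and the tubes survive perturbation. This leads to the question: {\it given a steady incompressible flow, up to which mass does it suppress blow-up?} We answer it in terms of the closed streamlines.

Let $u$ be a smooth divergence-free field on $\T^3$, tangent to $\partial\Omega$, with flow $\Phi_t$. Let $\gamma$ be a closed streamline of minimal period $T_\gamma>0$, and let $x\in\gamma$. On the Euclidean plane $u(x)^\perp$ consider the quadratic forms
\begin{equation}\label{q}
q_{\tau,x}(\xi)=\frac1\tau\int_0^\tau|D\Phi_t(x)^{-T}\xi|^2\,dt .
\end{equation}
We define the {\it effective length} of $\gamma$ and of $u$ by
\begin{equation}\label{L}
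L(\gamma)=T_\gamma|u(x)|\lim_{\tau\to\infty}(\det q_{\tau,x})^{\frac12},
\qquad L(u)=\inf_{\gamma\subset\overline\Omega}L(\gamma),
\end{equation}
with $\inf\emptyset=\infty$. By {\bf Lemma \ref{lem:L}}, $L(\gamma)$ is well defined and is at least the length of $\gamma$. It is finite exactly when the linearized return map of $\gamma$ has bounded powers. In particular, hyperbolic streamlines do not contribute to $L(u)$.

We use two hypotheses.
\begin{itemize}
\item[(H1)] If $f\in H^1_0(\Omega;\mathbb C)\setminus\{0\}$ and $u\cdot\nabla f=i\lambda f$, then $\lambda=0$.
\item[(H2)] Every zero of $u$ in $\overline\Omega$ is hyperbolic.
\end{itemize}
Here $H^1_0(\T^3)=H^1(\T^3)$. Condition (H1), which also appears in \cite{Zlatos}, allows any number of first integrals.

A velocity $v$ is {\it admissible} on $[0,T)$ if it belongs to $C([0,T);L^6)$, is smooth for $t>0$, is divergence free and is tangent to $\partial\Omega$. For such $v$ and bounded $n_{\rm in}$, the standard local theory gives a unique solution, which is smooth for $t>0$ and continues as long as it is bounded. Our first result is the following.

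\begin{theorem}\label{thm1}
Assume (H1), (H2) and $0<M<8\pi L(u)$. There is a constant $C_*=C_*(M,u,\Omega)$, and for every $N_0\ge1$ there are $A_0,\delta_0>0$, with the following property. Let $A\ge A_0$, $0\le n_{\rm in}\le N_0$ and $\|n_{\rm in}\|_{L^1}\le M$. Let $v$ be admissible on $[0,T)$, $T\le\infty$, and suppose that
\begin{equation}\label{close}
\int_J\|A^{-1}v(t)-u\|_{L^1}\,dt\le\delta_0
\end{equation}
for every interval $J\subset[0,T)$ of length at most one. Then the solution of \eqref{pks}-\eqref{bc} exists on $[0,T)$, and
\[
\|n(t)\|_{L^\infty}\le C_*\big(1+\min\{N_0,t^{-1}\}\big).
\]
\end{theorem}

The choice $v=Au$ is included. No derivative of $v-Au$ has to be controlled, and $v-Au$ may itself be of order $A$.

For the converse we need the streamlines that are axes of vortex tubes. Take a small transversal section of $\gamma$, with smooth coordinates $w\in\R^2$ centered on $\gamma$ in which the flux of $u$ is $dw$. Let $P$ be the return map. We call $\gamma$ a {\it core} if the coordinates can be chosen so that:
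\begin{itemize}
\item $DP(0)$ is an irrational rotation;
\item there are $a\in(0,1]$, a $C^1$ function $I$ and a closed set $\K\subset[0,\infty)$ with
\begin{equation}\label{core}
I(0)=0,\qquad \nabla I=2w+O(|w|^{1+a}),\qquad |[0,s]\setminus\K|=O(s^{1+a}),
\end{equation}
such that for small positive $s\in\K$ the curve $\{I=s\}$ is invariant and $P$ is minimal on it.
\end{itemize}
An elliptic closed streamline with irrational rotation number and non-zero first Birkhoff coefficient is a core. This is the twist theorem in its Whitney-smooth form \cite{Poschel,Lazutkin}, applied to a Birkhoff normal form of high order. Nothing is assumed about the flow between the invariant tori.

\begin{theorem}\label{thm2}
Assume (H1). Let $\gamma\subset\Omega$ be a core, $M>8\pi L(\gamma)$ and $0<T_0\le1$. Then there is $0\le n_{\rm in}\in C_c^\infty(\Omega)$ of mass $M$ with the following properties.
\begin{itemize}
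\item[(i)] The solutions $n_A$ with $v=Au$ satisfy $\sup_{t\le T_0}\|n_A(t)\|_{L^\infty}\to\infty$ as $A\to\infty$, where the supremum is infinite if $n_A$ blows up by time $T_0$.
\item[(ii)] Suppose also that $\Omega=\T^3$ and that (H2) holds. For every $\delta>0$ and all large $A$ there is a smooth divergence-free $v$ with
\[
\int_0^\infty\|A^{-1}v(t)-u\|_{C^1}\,dt<\delta
\]
for which the solution blows up before time $2T_0$.
\end{itemize}
\end{theorem}

Combining the two theorems gives the threshold.

\begin{corollary}\label{cor}
Let $\Omega=\T^3$. Assume (H1), (H2) and
\begin{itemize}
\item[(H3)] every closed streamline is hyperbolic or is a core.
\end{itemize}
Then the critical mass of $u$ is $8\pi L(u)$: the conclusion of Theorem \ref{thm1} holds for $M<8\pi L(u)$, and the conclusions of Theorem \ref{thm2} hold for $M>8\pi L(u)$. The critical mass is positive. It is infinite if and only if $u$ has no elliptic closed streamline.
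\end{corollary}

Indeed, if $M>8\pi L(u)$, then some $\gamma$ has $8\pi L(\gamma)<M$, and this $\gamma$ is not hyperbolic. Moreover, (H2) alone implies $L(u)>0$. Closed streamlines with lengths tending to zero would accumulate at a zero of $u$, which is impossible at a hyperbolic zero.

\begin{remark}
Conditions (H2) and (H3) are the usual generic non-degeneracy conditions of conservative dynamics; see \cite{Robinson}. {\bf Lemma \ref{lem:generic}} shows that on $\T^3$ condition (H1) defines a $G_\delta$ set whose closure contains every flow with a core. Some such condition is needed. A constant field with rationally independent components has no closed streamline, but by Galilean invariance it has no effect on blow-up.
\end{remark}

\begin{remark}\label{rem:ex}
The known thresholds are special cases.
\begin{itemize}
\item For a shear flow $(U(y,z),0,0)$ whose level sets are null, a Galilean shift makes $U>0$. Then (H1) and (H2) hold and $L(u)=2\pi$. This gives $16\pi^2$, in particular for the Couette flow in the channel.
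\item For the helical flow $(\sin y,0,\cos y)$, every linearized return map is a non-trivial shear. Hence $L(u)=\infty$.
\item For a relaxation enhancing flow, {\bf Proposition \ref{prop1}} below is trivially true for every $\kappa$, and our proof gives suppression for every mass.
\end{itemize}
For a new example, take $u=(U(y,z),\partial_z\psi,-\partial_y\psi)$ with $U>0$ and $\psi=\psi(y,z)$. A core through a non-degenerate minimum of $\psi$, with Hessian eigenvalues $\lambda_1,\lambda_2$, has $L(\gamma)=\pi(\lambda_1+\lambda_2)/\sqrt{\lambda_1\lambda_2}$. Thus flattening a vortex raises the mass that it can carry.
\end{remark}

Because \eqref{close} is so weak, Theorem \ref{thm1} reduces coupled problems to a crude stability estimate for the fluid. Let $\Omega\neq\T^3$, and couple \eqref{pks}-\eqref{bc} with
\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v+n\,\mathbf g+\mathbf F,\qquad v|_{\partial\Omega}=Au,\qquad v|_{t=0}=Au+\tilde v_{\rm in}.
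\end{equation}
Here $\mathbf g$ is any smooth gravity field, and $\mathbf F$ is a force for which $Au$ is a steady solution when $n=0$. For the Couette flow $\mathbf F=0$. Let $\lambda_\Omega$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}\label{thm3}
Assume (H1), (H2) and $M<8\pi L(u)$. Let $0\le n_{\rm in}\in L^\infty$ have mass $M$, and let $\tilde v_{\rm in}\in H^1_0$ be divergence free. There is $A_1$ such that, if $A\ge A_1$ and $2A\|\nabla u\|_{L^\infty(\Omega)}\le\lambda_\Omega\nu$, then the strong solution of \eqref{pks}, \eqref{bc}, \eqref{ns} is global and $n$ is bounded.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} concerns a large P\'eclet number and a bounded Reynolds number, whereas \cite{CWW1,CWW2,CWWW,CWWWY} take $\nu=1$. For $\nu=1$, Theorem \ref{thm1} says only that a subcritical density cannot blow up before \eqref{close} fails. We do not treat the case $M=8\pi L(u)$. In Theorem \ref{thm2} we do not prove that the unperturbed solution $n_A$ blows up for a finite $A$.
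\end{remark}

\noindent{\bf Notations}:
\begin{itemize}
\item $\V=\{f\in H^1_0(\Omega):u\cdot\nabla f=0\}$ is the space of first integrals, and $\mathcal H$ is its closure in $L^2$. Elements of $\mathcal H$ are invariant under $\Phi_t$, so $\mathcal H\cap H^1_0=\V$. Functions on $\Omega$ are extended by zero.
\item $\langle\cdot,\cdot\rangle$ is the $L^2$ product, $\|\cdot\|_p$ is the $L^p$ norm, and $|E|$ is the measure of $E$.
\item $f^*$ is the Hardy-Littlewood maximal function over balls of radius at most one.
\item $C$ is a positive constant that may change from line to line and never depends on $A$.
\end{itemize}

The paper is organized as follows. Section \ref{s2} states three propositions and deduces {\bf Theorem \ref{thm1}}. They are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The two parts of {\bf Theorem \ref{thm2}} are proved in Sections \ref{s6} and \ref{s7}, and {\bf Theorem \ref{thm3}} in Section \ref{s8}. The appendix treats the effective length and condition (H1).

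\section{Key ideas and proof of Theorem \ref{thm1}}\label{s2}

For a shear flow one splits $n$ into its zero and non-zero modes. For a general flow the zero modes are replaced by the space $\V$, which also governs linear problems with a large drift \cite{BHN,CKRZ}. This space has no usable description, and the remaining part of $n$ has no known decay rate. We therefore use only one property of $\V$: its elements satisfy the two-dimensional Sobolev inequality, with a constant given by $L(u)$.

For $f\in\V$ and $\tau>0$ set
\[
|\nabla f|_\tau(x)=\Big(\frac1\tau\int_0^\tau|\nabla f|^2(\Phi_tx)\,dt\Big)^{\frac12}.
\]
Since $\nabla f(\Phi_tx)=D\Phi_t(x)^{-T}\nabla f(x)$, we have $|\nabla f|^2_\tau(x)=q_{\tau,x}(\nabla f(x))$, where $q_{\tau,x}$ is defined by \eqref{q} at every point.

\begin{proposition}\label{prop1}
Assume (H2) and let $0<\kappa<4\pi L(u)$. There are $\tau,\delta_1>0$ such that
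\begin{equation}\label{sob}
\kappa\int f^2\le\Big(\int|\nabla f|_\tau\Big)^2\qquad\text{for all }f\in\V\text{ with }|\{f\ne0\}|\le\delta_1 .
\end{equation}
In particular, if $g\in\V$, $0\le g\le1$ and $|\{g>0\}|\le\delta_1$, then
\begin{equation}\label{cap}
\kappa\,|\{g=1\}|\le|\{0<g<1\}|\,\|\nabla g\|_2^2 .
\end{equation}
\end{proposition}

For compact groups of isometries, the dependence of Sobolev constants on the smallest orbit is due to Hebey-Vaugon \cite{HV}. Here the group is neither compact nor isometric, which is why the length is replaced by \eqref{L}.

We call $(n_j)$ a {\it bounded sequence} if each $n_j$ solves \eqref{pks}-\eqref{bc} on $[0,T_j]$, $T_j\le1$, with an admissible velocity $v_j$, and if for some $N$ and some $A_j\to\infty$
\[
0\le n_j\le N,\qquad\int_0^{T_j}\|A_j^{-1}v_j-u\|_1\,dt\to0 .
\]
We put $n_j=0$ for $t>T_j$. For such a sequence $0\le c_j\le N$ and $\|\nabla c_j\|_\infty\le CN$. The inequality $\frac d{dt}\|n\|_2^2+2\|\nabla n\|_2^2\le\int n^3$ gives
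\begin{equation}\label{energy}
\int_0^{T_j}\|\nabla n_j\|_2^2\,dt\le C(N).
\end{equation}

\begin{proposition}\label{prop2}
Assume (H1). For every bounded sequence and every $g\in L^2$ orthogonal to $\V$, we have $\int_0^1\langle n_j(t),g\rangle^2dt\to0$.
\end{proposition}

Thus the density is nearly a first integral at most times. We insert \eqref{cap} into the evolution of its distribution function, in which the velocity does not appear.

\begin{proposition}\label{prop3}
Assume (H1), (H2) and $0<M_0<8\pi L(u)$. There is $C_0=C_0(M_0,u,\Omega)\ge1$ with the following property. Let $k_0\ge0$ and $N_0\geq1$, and let $(n_j)$ be a bounded sequence with
\[
\|n_j(0)\|_\infty\le N_0,\qquad \sup_{t\le T_j}\int(n_j(t)-k_0)_+\le M_0 .
\]
Then
\[
\limsup_{j\to\infty}\big(\|n_j(T_j)\|_\infty-K(T_j)\big)\le0,\qquad\text{where }K(t)=C_0\Big(1+k_0+\frac1{t+N_0^{-1}}\Big).
\]
\end{proposition}

The essential point is that $K$ does not depend on $N$.

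\begin{proof}[Proof of Theorem \ref{thm1}]
Take $M_0=M$ and $k_0=0$; the mass does not increase in time. Put
\[
B(t)=2C_0\Big(2+\frac1{t+N_0^{-1}}\Big).
\]
We claim that $\|n(t)\|_\infty<B(t)$ if $A_0$ is large and $\delta_0$ is small. Otherwise there are $A_j\to\infty$, velocities satisfying \eqref{close} with $\delta_0=1/j$, and first times $t_j$ at which $\|n_j(t_j)\|_\infty=B(t_j)$. These times are positive, because $\frac d{dt}\|n\|_\infty\le\|n\|_\infty^2$. Up to time $t_j$ we have $n_j\le B(0)$.

If $t_j\le1$ along a subsequence, then {\bf Proposition \ref{prop3}} on $[0,t_j]$ contradicts $B\ge K+1$. If $t_j>1$, we apply it on $[t_j-1,t_j]$ with $B(0)$ in place of $N_0$. This gives $\limsup\|n_j(t_j)\|_\infty\le2C_0$, whereas $B\ge4C_0$. The claim follows, and so does the theorem with $C_*=4C_0$.
\end{proof}

\section{The Sobolev inequality for first integrals and proof of Proposition \ref{prop1}}\label{s3}

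We first exclude concentration at stagnation points.

\begin{lemma}\label{lem:zero}
Let $x_0$ be a hyperbolic zero of $u$. For every $\ep>0$ there is a neighborhood $U$ of $x_0$ such that $\int_Uf^2\le\ep\|f\|_{W^{1,1}}^2$ for all $f\in\V$.
\end{lemma}

\begin{proof}
By a theorem of Belitskii \cite{Belitskii}, a smooth flow is $C^1$ conjugate to its linearization near a hyperbolic zero if the eigenvalues satisfy
\[
\operatorname{Re}\lambda_i\ne\operatorname{Re}\lambda_j+\operatorname{Re}\lambda_k\qquad\text{whenever }\operatorname{Re}\lambda_j<0<\operatorname{Re}\lambda_k .
\]
This holds here, since the three real parts are non-zero and have sum zero. A $C^1$ conjugacy changes both norms in the lemma by bounded factors. Reversing time if necessary, we may therefore assume that on $\{(y,h)\in\R^2\times\R:|y|,|h|\le2\}$ the flow is
\[
\dot y=By,\qquad\dot h=-bh,\qquad b=\operatorname{tr}B,\qquad By\cdot y\ge\alpha|y|^2,\quad\alpha>0 .
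\]

Let $\|f\|_{W^{1,1}}=1$. The discs $\{|y|<1,\,h=\pm1\}$ and the cylinder $\{|y|=1,\,|h|<1\}$ are transversal to the flow. Since $f$ is invariant, its restrictions to them are bounded in $W^{1,1}$. In the coordinates $(\theta,h)$ of the cylinder this gives
\begin{equation}\label{z1}
\int\sup_h|f|\,d\theta\le C .
\end{equation}

The orbit through $(\theta,h)$ entered through one of the discs a time $t(h)=b^{-1}\log(1/|h|)$ earlier, at the point $y=e^{-t(h)B}(\cos\theta,\sin\theta)$. The map $(\theta,h)\mapsto y$ preserves the flux, so its Jacobian is bounded above and below. Moreover, $|\partial_\theta y|\le|h|^{\alpha/b}$. The bound on the discs therefore yields
\begin{equation}\label{z2}
\iint|h|^{-\alpha/b}|\partial_\theta f|\,d\theta\,dh\le C .
\end{equation}

Almost every point of $U_r=\{|y|<1,\,|h|<r\}$ leaves through the cylinder at a height $|h|<r$. Hence
\[
\int_{U_r}f^2\le C\int_{|h|<r}\int f^2\log\frac1{|h|}\,d\theta\,dh
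\le C\int\sup_h|f|\,d\theta\int_{|h|<r}\log\frac1{|h|}\,\sup_\theta|f|\,dh .
\]
Now use $\sup_\theta|f|\le\int(|f|+|\partial_\theta f|)\,d\theta$. By \eqref{z1} and \eqref{z2}, the right side is at most $C(r+r^{\alpha/b})\log(1/r)$ for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Suppose that \eqref{sob} fails for all $\tau$ and $\delta_1$. Then there are $f_j\in\V$ with
\[
\|f_j\|_2=1,\qquad|\{f_j\ne0\}|\to0,\qquad\int|\nabla f_j|_{2^j}\le\sqrt\kappa .
\]
The square root is concave and $\Phi_t$ preserves volume, so
\[
\int|\nabla f|\le\int|\nabla f|_\tau\le\int|\nabla f|_{2\tau}.
\]
Thus $f_j$ is bounded in $W^{1,1}$, tends to zero in $L^1$, and satisfies
\begin{equation}\label{tau}
\limsup_j\int|\nabla f_j|_\tau\le\sqrt\kappa\qquad\text{for every }\tau=2^i .
\end{equation}
Along a subsequence, $f_j^2dx$ converges to a probability measure $\mu$ on $\overline\Omega$. By {\bf Lemma \ref{lem:zero}}, $\mu$ does not charge the zeros of $u$.

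\smallskip
\noindent\underline{\bf Step I. The measure $\mu$ is carried by closed streamlines.}
Near a point where $u\ne0$, take flow-box coordinates $(t,w)$, in which $u=\partial_t$ and $dx=dt\,dw$. There $f_j=f_j(w)$ is bounded in $W^{1,1}$ and tends to zero in $L^1$. The embedding $W^{1,1}\subset L^2$ is critical in the plane. By the concentration-compactness lemma of Lions \cite{Lions}, the limit of $f_j^2dw$ is therefore purely atomic.

Hence $\mu$ is carried by countably many streamlines, and on each of them it is a constant multiple of $dt$. Since $\mu$ is finite, these streamlines are closed. Call them $\gamma_i$, with periods $T_i$ and masses $p_i=\mu(\gamma_i)>0$. Then $\sum p_i=1$, and the atom of $\gamma_i$ in a transversal section has weight $p_i/T_i$.

\smallskip
\noindent\underline{\bf Step II. The contribution of one streamline.}
For a constant positive definite form $q$ on $\R^2$, the isoperimetric inequality reads
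\[
\int q(\nabla f)^{\frac12}dw\ge\sqrt{4\pi}\,(\det q)^{\frac14}\|f\|_{L^2(\R^2)} .
\]
The measure $dw$ is $|u|$ times the Euclidean area normal to $u$. So in the coordinates $w$, the square root of the determinant of $q_{\tau,x}$ equals
\[
d_\tau(x)=|u(x)|(\det q_{\tau,x})^{\frac12}.
\]

Take a thin flow box that follows $\gamma_i$ for almost one period. In each of its sections, apply the inequality to $\zeta(w)f_j(w)$, where $0\le\zeta\le1$ is a cut-off equal to one on $\gamma_i$. The term $f_j\nabla\zeta$ tends to zero in $L^1$, and $q_{\tau,x}$ is continuous in $x$. For finitely many streamlines the boxes can be taken disjoint. Letting first $j\to\infty$ and then shrinking the boxes, we obtain from \eqref{tau}
\[
\sqrt\kappa\ge\sum_i\Big(\frac{4\pi p_i}{T_i}\Big)^{\frac12}\int_0^{T_i}d_\tau(\gamma_i(t))^{\frac12}\,dt .
\]

As $\tau\to\infty$, we have $d_\tau\to L(\gamma_i)/T_i$ at every point of $\gamma_i$. Fatou's lemma gives
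\[
\sqrt\kappa\ge\sum_i\sqrt{4\pi p_iL(\gamma_i)}\ge\sqrt{4\pi L(u)} ,
\]
which is a contradiction. This proves \eqref{sob}.

Finally, $|\nabla g|_\tau$ vanishes almost everywhere outside $\{0<g<1\}$ and has the same $L^2$ norm as $\nabla g$. So \eqref{cap} follows from \eqref{sob} and the Cauchy-Schwarz inequality.
\end{proof}

\section{The averaging of the density and proof of Proposition \ref{prop2}}\label{s4}

We adapt the classical compact-operator argument from the theory of weak mixing. It takes the place of the RAGE theorem in \cite{CKRZ,KX}, and it tolerates rough perturbations of the velocity.

\begin{proof}[Proof of Proposition \ref{prop2}]
Define non-negative symmetric operators by
\[
\Gamma_jg=\int_0^{T_j}\langle n_j(t),g\rangle\,n_j(t)\,dt .
\]
By \eqref{energy}, they are uniformly bounded from $L^2$ to $H^1_0$. Let $\Gamma$ be a weak limit of a subsequence. It maps $L^2$ boundedly into $H^1_0$, so it is compact on $L^2$.

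For $\varphi\in C_c^\infty(\Omega)$ we have
\[
\frac1{A_j}\frac d{dt}\langle n_j,\varphi\rangle=\langle n_j,u\cdot\nabla\varphi\rangle+r_j,
\]
where
\[
|r_j|\le C(N,\varphi)\big(\|A_j^{-1}v_j-u\|_1+A_j^{-1}\big).
\]
Apply this to the product $\langle n_j,\varphi\rangle\langle n_j,\psi\rangle$ and integrate over $[0,T_j]$. The boundary terms are $O(A_j^{-1})$. In the limit,
\[
\langle\Gamma(u\cdot\nabla\varphi),\psi\rangle+\langle\Gamma\varphi,u\cdot\nabla\psi\rangle=0\qquad\text{for all }\varphi,\psi\in C_c^\infty(\Omega).
\]
Thus $\langle\Gamma(\varphi\circ\Phi_s),\psi\circ\Phi_s\rangle$ does not depend on $s$. In other words, $\Gamma$ commutes with the unitary group $f\mapsto f\circ\Phi_s$.

Every eigenspace of $\Gamma$ with a non-zero eigenvalue is finite dimensional, contained in $H^1_0$ and invariant under this group. Its complexification is therefore spanned by eigenfunctions of $u\cdot\nabla$ in $H_0^1$. By (H1), these are first integrals. Hence the range of $\Gamma$ lies in $\mathcal H$, and for $g\perp\V$
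\[
\int_0^1\langle n_j,g\rangle^2dt=\langle\Gamma_jg,g\rangle\to\langle\Gamma g,g\rangle=0 .
\]
Since the subsequence was arbitrary, the proof is complete.
\end{proof}

\section{The $L^\infty$ estimate of the density and proof of Proposition \ref{prop3}}\label{s5}

We compare the distribution function of $n$ with that of a planar stationary profile. The comparison goes back to the symmetrization method of D\'iaz-Nagai \cite{DN}. We need a version in which the isoperimetric inequality holds only approximately, and only at most times.

For $k,\ep>0$ put
\[
g=\min\Big\{\frac{(n-k)_+}\ep,1\Big\},\qquad\rho(t,k)=\frac1\ep\int_k^{k+\ep}\int_\Omega(n-l)_+\,dx\,dl .
\]
Then $-\partial_k\rho=\int g$. Test \eqref{pks} with $g$. The transport term vanishes. The aggregation term equals $\int\Psi(n)(n-c)$, where $\Psi'(s)=\ep^{-1}s\,1_{\{k<s<k+\ep\}}$ and $0\le\Psi(n)\le(k+\ep)g$. Therefore
\begin{equation}\label{rho}
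\partial_t\rho\le-\ep\|\nabla g\|_2^2+(k+\ep)\int ng,\qquad\int ng\le\rho-(k+\ep)\partial_k\rho .
\end{equation}
Letting $\ep\to0$, we also obtain, for every admissible velocity,
\begin{equation}\label{lip}
\int(n(t)-k)_+\le\int(n(s)-k)_++kM(t-s)\qquad\text{for }s\le t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop3}]
Fix $M_1$ and $\kappa$ with $M_0<M_1<2\kappa<8\pi L(u)$, and take $\delta_1$ from {\bf Proposition \ref{prop1}}. Put
\[
\sigma_0=1-\sqrt{M_0/M_1},\qquad k_1=k_0+M_0/\delta_1 .
\]
Then $|\{n_j>k_1\}|\le\delta_1$. Choose $C_0$ so that
\begin{equation}\label{C0}
\sigma_0^2C_0>1+\frac{M_0}{\delta_1},\qquad\sigma_0C_0(2\kappa-M_1)\ge M_1 .
\end{equation}
Fix $\ep\in(0,1)$. In the rest of the proof, $C$ may depend on all the parameters except $\ep$ and $j$.

\smallskip
\noindent\underline{\bf Step I. The defect in \eqref{cap}.}
With $g$ formed from $n_j(t)$ and $k$, define
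\[
e_j(t)=\sup_{k\ge k_1}\Big(\kappa|\{g=1\}|-|\{0<g<1\}|\,\|\nabla g\|_2^2\Big)_+\le\kappa|\Omega| .
\]
We claim that $\int_0^1e_j\,dt\to0$. By {\bf Proposition \ref{prop2}}, we may pass to a subsequence such that, for almost every $t$, all weak limit points of $n_j(t)$ lie in $\mathcal H$.

Fix such a $t$ and a number $R$. Consider a further subsequence along which $\|\nabla n_j(t)\|_2\le R$, and levels $k^{(j)}\in[k_1,N]$. We may assume that the levels converge, and that $n_j(t)$ converges almost everywhere and weakly in $H^1_0$ to an element of $\V$. The corresponding functions $g_j$ then converge in the same way to some $g\in\V$.

Under this convergence $|\{g>0\}|$, $|\{0<g<1\}|$ and $\|\nabla g\|_2$ are lower semicontinuous, and $|\{g=1\}|$ is upper semicontinuous. So \eqref{cap} shows that $e_j1_{\{\|\nabla n_j\|_2\le R\}}\to0$ for almost every $t$. By \eqref{energy}, the remaining times have measure at most $CR^{-2}$. The claim follows.

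\smallskip
\noindent\underline{\bf Step II. The barrier.}
Set
\[
\beta(t,k)=M_1(1-\sigma)_+^2,\qquad\sigma=\sqrt{k/K(t)} .
\]
For $0<\sigma<1$, direct calculation gives
\[
-\beta_k=\frac{M_1(1-\sigma)}{\sigma K},\qquad\beta_{kk}=\frac{M_1}{2\sigma kK},
\]
and hence
\begin{equation}\label{beta1}
\frac{-\beta_k}{\beta_{kk}}=2k(1-\sigma),\qquad\beta-k\beta_k=M_1(1-\sigma).
\end{equation}
Since $-K'\le K^2/C_0$, it follows from \eqref{C0} that for $\sigma_0\le\sigma<1$
\begin{equation}\label{beta2}
-\beta_t=-M_1(1-\sigma)\sigma\frac{K'}K\le\frac{M_1k(1-\sigma)}{\sigma C_0}\le(2\kappa-M_1)k(1-\sigma).
\end{equation}

\smallskip
\noindent\underline{\bf Step III. The comparison.}
Let
\[
W_j(t)=\sup_{k\ge k_1}\big(\rho_j(t,k)-\beta(t,k)\big)_+ .
\]
This function is continuous, and locally Lipschitz for $t>0$. We have $\rho_j\le M_0\le\beta$ when $k\geq k_1$ and $\sigma\le\sigma_0$. By \eqref{C0}, $\sigma_0^2K>k_1$ and $\sigma_0^2K(0)>N_0$. In particular, $W_j(0)=0$.

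Suppose that $W_j(t)>0$. The supremum is then attained at an interior point $k$ with $\sigma>\sigma_0$, where $\partial_k\rho_j=\beta_k$. If $\sigma\ge1$, this would give $\int g=0$ and hence $\rho_j=0$. So $\sigma<1$.

Let $V(l)=|\{n_j(t)>l\}|$, which is right continuous. The first-order condition and the right-sided second-order condition at $k$ are
\[
\frac1\ep\int_k^{k+\ep}V\,dl=-\beta_k,\qquad V(k)-V(k+\ep)\le\ep\beta_{kk} .
\]
Thus $|\{0<g<1\}|\le\ep\beta_{kk}$ and $|\{g=1\}|\ge-\beta_k-\ep\beta_{kk}$. By the definition of $e_j$ and \eqref{beta1},
\[
\ep\|\nabla g\|_2^2\ge\frac{\kappa(-\beta_k-\ep\beta_{kk})-e_j}{\beta_{kk}}\ge2\kappa k(1-\sigma)-C(\ep+e_j).
\]
By \eqref{rho} and \eqref{beta1},
\[
(k+\ep)\int n_jg\le M_1k(1-\sigma)+C(W_j+\ep).
\]
Together with \eqref{beta2}, these estimates give, for almost every $t$,
\[
W_j'\le C(W_j+\ep+e_j).
\]
Gronwall's inequality and Step I yield $\limsup_j\sup_tW_j\le C\ep$. We evaluate at $k=K(t)$, use $\int(n-k)_+\le\rho+\ep|\Omega|$, and let $\ep\to0$. This shows that
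\begin{equation}\label{L1}
\sup_{t\le T_j}\int(n_j(t)-K(t))_+\to0 .
\end{equation}

\smallskip
\noindent\underline{\bf Step IV. The pointwise bound.}
We have
\[
\partial_tn_j+(v_j+\nabla c_j)\cdot\nabla n_j-\Delta n_j\le N^2,
\]
and the divergence of the drift is bounded by $N$. The propagator of the left side is positive and is a contraction on $L^\infty$. By Nash's estimate, over a time $h$ it maps $L^1$ to $L^\infty$ with a norm $C(N,h)$ that does not depend on $v_j$. Hence, if $T_j\ge h$,
\[
\|n_j(T_j)\|_\infty\le K(T_j-h)+C(N,h)\|(n_j-K)_+(T_j-h)\|_1+hN^2 .
\]
If $T_j<h$, then $\|n_j(T_j)\|_\infty\le K(0)+hN^2$. We use \eqref{L1} and then let $h\to0$. The proof is complete.
\end{proof}

\section{Concentration on a core and proof of Theorem \ref{thm2}(i)}\label{s6}

Write $L=L(\gamma)$, and let $T(w)=T_\gamma+O(|w|)$ be the return time. For small $s\in\K$ the tube
\[
D_s=\{\Phi_t(w):I(w)<s,\ 0\le t<T(w)\}
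\]
is invariant, and $dx=dt\,dw$ in it. First integrals in the tube are the $P$-invariant functions of $w$. For two of them,
\begin{equation}\label{G}
\int_{D_s}\nabla f\cdot\nabla g\,dx=\int_{\{I<s\}}G(w)\nabla_wf\cdot\nabla_wg\,dw ,
\end{equation}
where $G$ is smooth and positive definite.

The matrix $G(0)/T_\gamma$ represents $q_{T_\gamma,x}$ in the coordinates $w$. Since $DP(0)$ is an irrational rotation, the limit of $q_{\tau,x}$ is the average of this matrix over all rotations. This average is $\operatorname{tr}G(0)/(2T_\gamma)$ times the identity. Hence
\begin{equation}\label{trace}
\operatorname{tr}G(0)=2L .
\end{equation}
The function $\tilde I=|\K\cap[0,I]|$ is constant between consecutive invariant curves. So it is a Lipschitz first integral, with $\tilde I=(1+o(1))|w|^2$ and $|\nabla\tilde I|\le C|w|$.

Fix $M_2$, $M_1$ and $\eta\in(0,1)$ with
\[
8\pi L<M_2<M_1<(1-\eta^2)^2M,
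\]
and put
\[
c_1=\frac{M_2(M_2-8\pi L)}{2\pi T_\gamma},\qquad T_1=\frac{MR^2}{c_1}.
\]
The radius $R$ will be small, and in particular $T_1\le T_0$. Let $n_{\rm in}$ be any smooth density of mass $M$, supported in the part $\{I<\eta^2R^2\}$ of the tube, with $\|n_{\rm in}\|_2\le C/R$.

Suppose that (i) fails. Then there are $A_j\to\infty$ and $N$ such that $n_j=n_{A_j}\le N$ on $[0,T_1]$. For $f\in\V$ the transport term drops out of the equation for $\langle n_j,f\rangle$. By \eqref{energy}, these functions of time are equicontinuous.

Together with {\bf Proposition \ref{prop2}}, this gives a subsequence such that $n_j(t)\rightharpoonup n(t)\in\mathcal H$ for almost every $t$. Then $\nabla c_j(t)\to\nabla c(t)$ strongly. The limit $n$ is bounded and non-negative, has mass at most $M$, belongs to $L^2(0,T_1;\V)\cap H^1(0,T_1;\V')$, and solves
\begin{equation}\label{limit}
\langle\partial_tn,f\rangle=-\int(\nabla n-n\nabla c)\cdot\nabla f\,dx\qquad\text{for all }f\in\V .
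\end{equation}
Its initial value is the orthogonal projection of $n_{\rm in}$ on $\mathcal H$. In the rest of this section, the constants do not depend on $N$ or $R$.

\subsection{\underline{Estimate away from the axis}}
The following lemma controls the density in the gaps between the invariant tori.

\begin{lemma}\label{lem:ann}
If $R$ is small, then for $0<r\le R$
\[
\int_0^{T_1}\int_{r<|w|<2r}\big(|\nabla_wn|^2+r^{-2}n^2\big)\,dw\,dt\le CR^2r^{-4}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a function of $\tilde I$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$, equal to one on $\{r<|w|<2r\}$ and supported in $\{r/2<|w|<4r\}$. Put $g=n\chi^2$. Testing \eqref{limit} with $n\chi^6\in\V$ and using $-\Delta c\le n$, we get
\[
\frac d{dt}\int n^2\chi^6+\int\chi^6|\nabla n|^2\le\int g^3+\frac C{r^2}\int g^2+\frac Cr\int g^2\chi|\nabla c| .
\]

Since $n$ is invariant and $u\ne0$ near $\gamma$, a ball of radius $\ell$ centered in the tube contains a mass of at most $C\ell$. We split
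\[
|\nabla c(x)|\le C\int\frac{n(y)}{|x-y|^2}\,dy
\]
at a distance $\ell=r\chi(x)/C$, within which $\chi\ge\chi(x)/2$. The outer part is at most $C/\ell$. The inner part is at most $C\ell\chi(x)^{-2}g^*(x)$. Hence $\chi|\nabla c|\le C(r^{-1}+rg^*)$, and the maximal theorem gives
\begin{equation}\label{a1}
\frac d{dt}\int n^2\chi^6+\int\chi^6|\nabla n|^2\le C\int g^3+\frac C{r^2}\int g^2 .
\end{equation}

Let $m$ be a large integer. Because $DP(0)$ is an irrational rotation, there is $\eta_m>0$ with the following property for small $r$. For every disc $B$ of radius $\eta_mr$ that meets the support of $\chi$, the sets $B,P(B),\dots,P^{m-1}(B)$ are disjoint. By invariance, $\int_Bn\,dw\le C/m$.

Apply the planar embedding $W^{1,1}(B)\subset L^2(B)$ to $n^{3/2}\chi^3$, use the Cauchy-Schwarz inequality, and sum over a covering with bounded overlap. This gives
\[
\int g^3\le\frac Cm\int\chi^6|\nabla n|^2+\frac{C_m}{r^2}\int g^2 .
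\]
Since $\int g^2\le(M\int g^3)^{1/2}$, it follows that
\begin{equation}\label{a2}
\int g^3+\frac1{r^2}\int g^2\le\frac Cm\int\chi^6|\nabla n|^2+\frac{C_m}{r^4}.
\end{equation}

Fix $m$ so large that the gradient term can be absorbed in \eqref{a1}. We integrate in time, use $\|n(0)\|_2^2\le CR^{-2}\le CR^2r^{-4}$, and apply \eqref{a2} once more. The lemma follows.
\end{proof}

\subsection{\underline{The virial estimate}}
We use a localized second moment, as in \cite{Nagai01}, but build it from a first integral. Let $\vartheta(s)=(1-s/R^2)_+$, and set
\[
\varphi=\int_I^\infty1_\K(s)\vartheta(s)\,ds\in\V,\qquad\varphi_0=\int_{|w|^2}^\infty\vartheta(s)\,ds,
\]
\[
Z(t)=\frac2{R^2}\int n\varphi\,dx,\qquad Y(t)=\int n\,\vartheta(I)\,dw .
\]
Since $2R^{-2}\varphi\le\vartheta(I)^2$, and by the choice of $n_{\rm in}$,
\begin{equation}\label{ZY}
Z\le M,\qquad Z\le(1+CR)T_\gamma Y,\qquad Z(0)\ge(1-\eta^2)^2M-CR^{a}.
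\end{equation}
We write $\mathcal E$ for any function of time with $\int_0^{T_1}|\mathcal E|\,dt\le CR^{2+a}$.

{\bf $\bullet$ The diffusion term.}
By \eqref{core}, the set $\{I\notin\K\}$ meets the annulus $\{r<|w|<2r\}$ in an area of at most $Cr^{2+2a}$. On this annulus, therefore,
\[
\|G\nabla_w\varphi-G(0)\nabla_w\varphi_0\|_{L^2}\le Cr^{2+a}.
\]
We use \eqref{G} and {\bf Lemma \ref{lem:ann}}, and sum over $r=2^{-i}R$. Since $\vartheta'\le0$, \eqref{trace} then gives
\begin{equation}\label{v1}
-\int\nabla n\cdot\nabla\varphi\,dx=\int n\,G(0):D^2\varphi_0\,dw+\mathcal E\ge-4LY+\mathcal E .
\end{equation}
The same lemma bounds the mass in the gaps:
\begin{equation}\label{gap}
\int_{\{I\notin\K,\ I<R^2\}}n\,dw=\mathcal E .
\end{equation}

{\bf $\bullet$ The aggregation term.}
For almost every $s\in\K$, the restriction of $n$ to $\{I=s\}$ is continuous and invariant. By minimality it is a constant $n_s$. The coarea formula for $\varphi$ and the divergence theorem give the exact identity
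\[
\int n\nabla c\cdot\nabla\varphi\,dx=\int_\K\vartheta(s)\,n_s\int_{D_s}(n-c)\,dx\,ds .
\]
Let $\mu(s)=\int_{\{I<s\}}n\,dw$. For almost every $s\in\K\cap[0,R^2]$ we have
\[
\mu'(s)=(1+O(R^a))\pi n_s,\qquad\int_{D_s}(n-c)\,dx=T_\gamma\mu(s)+O(R),
\]
where we used $\|c\|_2\le CM$. By \eqref{gap} and $\mu(s)\ge\int_0^s\vartheta\,d\mu$,
\begin{equation}\label{v2}
\int n\nabla c\cdot\nabla\varphi\,dx=\frac{T_\gamma}\pi\int_0^{R^2}\vartheta\mu\,d\mu+\mathcal E\ge\frac{T_\gamma}{2\pi}Y^2+\mathcal E .
\end{equation}

Combining \eqref{limit}, \eqref{v1} and \eqref{v2}, we arrive at
\[
\frac{R^2}2Z'\ge\frac Y{2\pi}\big(T_\gamma Y-8\pi L\big)+\mathcal E .
\]
Let $R$ be small. As long as $Z\ge M_1$, \eqref{ZY} gives $T_\gamma Y\ge M_2$, and hence
\[
Z(t)\ge(1-\eta^2)^2M+\frac{2c_1t}{R^2}-CR^a>M_1 .
\]
By continuity this holds on all of $[0,T_1]$. At $t=T_1$ it gives $Z>M$, which contradicts \eqref{ZY}. The choice of $R$ did not depend on $N$ or on the sequence $A_j$. This proves Theorem \ref{thm2}(i). \qed

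\section{Finite-time blow-up and proof of Theorem \ref{thm2}(ii)}\label{s7}

In this section $\Omega=\T^3$. We need a blow-up criterion that is stable under perturbations without symmetry. Put
\[
H=\int n\log n,\qquad E=\int nc,\qquad F(n)=H-\frac E2 .
\]
The proof below uses the stress tensor identity that is familiar from the Liouville equation; see, for instance, \cite{DaLio}.

\begin{lemma}\label{lem:blow}
There is an absolute constant $m_*>0$ with the following property. Let $v=0$, and let $n_0$ be smooth and positive with mass $M$. If $\int(n_0-M)_+\le m_*/2$ and $F(n_0)\le-C(M)$, then the solution blows up by time $4M/|F(n_0)|$.
\end{lemma}

\begin{proof}
Let $J=\nabla n-n\nabla c$. Then $F'=-\int|J|^2/n\le-\|J\|_1^2/M$, and
\[
J=\nabla\cdot\Big[\Big(n-\frac12|\nabla c|^2-\frac12c^2\Big){\rm Id}+\nabla c\otimes\nabla c\Big].
\]
Fix $x$, and write $z=y-x$ and $r=|z|$. Test this identity with $\zeta(r)z/r$, where $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. The Green function of $1-\Delta$ is at least $e^{-r}/(4\pi r)$, and $E=\|c\|_{H^1}^2$. Hence, with absolute constants,
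\begin{align*}
\int_{r<1}\frac{(\partial_rc)^2}r\,dy&\le2\int_{r<1}\frac nr\,dy+\|J\|_1+C(M+E)\\
&\le8\pi c(x)+\|J\|_1+C(M+E).
\end{align*}

Let $\bar c(r)$ be the spherical mean of $c$ about $x$, and let $r_x=(1+n^*(x))^{-1/2}$. By Jensen's inequality and $r\bar c'^2\ge-8\bar c'-16/r$, the left side is at least
\[
4\pi\Big(8\bar c(r_x)-8\bar c(1)-16\log\frac1{r_x}\Big).
\]
We have $\bar c(1)\le CM$. Also $-\bar c'(r)\le rn^*(x)/3$, so $\bar c(r_x)\ge c(x)-\frac16$. Therefore
\begin{equation}\label{point}
6c(x)\le8\log(1+n^*(x))+C_1\big(1+M+E+\|J\|_1\big)
\end{equation}
with an absolute constant $C_1$. Set $m_*=1/C_1$.

By \eqref{lip}, $\int(n-M)_+\le m_*$ for $t\le m_*/(2M^2)$. From now on the constants depend on $M$. As long as $F\le0$ we have $H\le E/2$. Jensen's inequality and the $L\log L$ estimate for the maximal function then give
\[
\int n\log(1+n^*)\le H+M\log\frac{\int(1+n^*)}M\le\frac E2+C\log(2+E).
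\]

Integrate \eqref{point} against $(n-M)_+$, and note that $\int(n-M)_+c\ge E-M^2$. We obtain
\[
6E\le4E+C\log(2+E)+E+\|J\|_1+C .
\]
Thus $E\le2\|J\|_1+C$, and $-F\le E/2+C\le\|J\|_1+C$. If $F(n_0)$ is sufficiently negative, it follows that $F'\le-F^2/(4M)$ for $t\le m_*/(2M^2)$, and that $4M/|F(n_0)|<m_*/(2M^2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
It suffices to construct $v$ along a subsequence of an arbitrary sequence $A_j\to\infty$. Let $n_j=n_{A_j}$. Fix $m_0>0$ with $2m_0<\min\{m_*,8\pi L(u)\}$. Let $k_0>N_0=1+\|n_{\rm in}\|_\infty$ be large, depending on $\delta$.

\smallskip
\noindent\underline{\bf Step I. A fixed mass reaches high density.}
Take $K$ from {\bf Proposition \ref{prop3}} with $M_0=2m_0$, and set $N=K(0)+1$. By part (i), for large $j$ the norm $\|n_j\|_\infty$ first reaches $N$ at a time $T_j\le T_0$. By {\bf Proposition \ref{prop3}}, for large $j$ the quantity $\int(n_j-k_0)_+$ must exceed $2m_0$ at some time in $[0,T_j]$.

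This quantity vanishes at $t=0$. By \eqref{lip}, it exceeds $m_0$ on a subinterval of $[0,T_j]$ of length $m_0/(k_0M)$. By \eqref{energy}, we can choose $t_j$ in this interval so that $n_j(t_j)$ is bounded in $H^1$. Along a subsequence, $n_j(t_j)\to f$ in $L^2$, and $\int(f-k_0)_+\ge m_0$. So there is a set $S$ with
\[
\int_Sf=m_0,\qquad|S|\le m_0/k_0 .
\]

\smallskip
\noindent\underline{\bf Step II. Gathering this mass in a ball.}
Let $B$ be a ball with $|B|=|S|$, and put
\[
n^\sharp=\frac{m_0}{|B|}1_B+\frac{M-m_0}{|B^c|}1_{B^c}.
\]
Then $\int(n^\sharp-M)_+\le m_0<m_*/2$, and
\[
F(n^\sharp)\le C\log\frac1{|B|}-\frac{|B|^{-1/3}}C\to-\infty\qquad\text{as }k_0\to\infty .
\]

Cut $B$ and $B^c$ into pieces of small diameter. Cut $S$ and $S^c$ into pieces of the same volumes, on which $f$ has the same mean as on $S$ and $S^c$ respectively. Matching the pieces shows that $n^\sharp$ is a weak limit of rearrangements of $f$.

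Every measure-preserving map is a limit in measure of time-one maps $\Psi$ of smooth time-dependent divergence-free fields. This is the construction of \cite{BG}, which proceeds by exchanging adjacent cubes. Hence $n^\sharp$ is a weak limit of functions $f\circ\Psi^{-1}$.

\smallskip
\noindent\underline{\bf Step III. The velocity.}
Let $v=A_ju$ until time $t_j$, and switch it off smoothly within a time $A_j^{-2}$. During the next interval of length $A_j^{-2}$, run the flow that generates $\Psi$. Then let $v=0$.

The density stays below $2N$ for a time $1/(2N)$ after $t_j$. Testing with smooth functions transported by $v$ shows that $n(t_j+2A_j^{-2})\rightharpoonup f\circ\Psi^{-1}$. After a further small time $h$, Duhamel's formula gives
\[
\limsup_j\big\|n(t_j+2A_j^{-2}+h)-e^{h\Delta}(f\circ\Psi^{-1})\big\|_2\le CN^2\sqrt h .
\]
Choosing first $h$ and then $\Psi$, we make this density as close to $n^\sharp$ in $L^2$ as we wish. Both functionals in {\bf Lemma \ref{lem:blow}} are continuous in $L^2$. So blow-up follows within a further time $8M/|F(n^\sharp)|$. Afterwards we switch $A_ju$ on again within a time $A_j^{-2}$.

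Since $\Psi$ does not depend on $j$,
\[
\limsup_j\int_0^\infty\|A_j^{-1}v-u\|_{C^1}\,dt\le\|u\|_{C^1}\Big(h+\frac{8M}{|F(n^\sharp)|}\Big).
\]
For large $k_0$ and small $h$, this is less than $\delta$ and the blow-up time is less than $2T_0$. The proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s8}

\begin{proof}[Proof of Theorem \ref{thm3}]
The perturbation $\tilde v=v-Au$ vanishes on $\partial\Omega$ and solves
\[
\partial_t\tilde v+A(u\cdot\nabla\tilde v+\tilde v\cdot\nabla u)+\tilde v\cdot\nabla\tilde v+\nabla\tilde p=\nu\Delta\tilde v+n\,\mathbf g .
\]
The local strong solution continues as long as $\|n\|_\infty+\|\nabla\tilde v\|_2$ is bounded, and its velocity is admissible. By (H1) and (H2), $u$ is not constant on $\Omega$. So $A\le C\nu$, and $\nu$ is large.

Take $N_0=1+\|n_{\rm in}\|_\infty$. As long as $\|\tilde v\|_1\le\delta_0A$, {\bf Theorem \ref{thm1}} gives $\|n\|_\infty\le C_*(1+N_0)$. Testing with $\tilde v$ and using $2A\|\nabla u\|_\infty\le\lambda_\Omega\nu$, we get
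\[
\frac d{dt}\|\tilde v\|_2^2+\frac\nu2\|\nabla\tilde v\|_2^2\le\frac C\nu .
\]
Testing with the Stokes operator applied to $\tilde v$ gives
\[
\frac d{dt}\|\nabla\tilde v\|_2^2\le C\nu\|\nabla\tilde v\|_2^2+\frac C{\nu^3}\|\nabla\tilde v\|_2^6+\frac C\nu .
\]
For a large constant $C_2$, the sum $X=\|\nabla\tilde v\|_2^2+C_2\|\tilde v\|_2^2$ therefore satisfies
\[
X'+\frac\nu CX\le\frac C{\nu^3}X^3+\frac C\nu .
\]
If $\nu$ is large, this gives $X\le X(0)+1$. Hence $\|\tilde v\|_1\le\delta_0A/2$ for large $A$, and the bounds persist for all time.
\end{proof}

Theorem \ref{thm3} also holds for the Couette flow in the channel with $M<16\pi^2$. In that case one applies Theorem \ref{thm1} in the moving frame of Remark \ref{rem:ex}.

\appendix
\section{}

The first lemma justifies definition \eqref{L}.

\begin{lemma}\label{lem:L}
The limit in \eqref{L} exists in $(0,\infty]$, and $L(\gamma)$ does not depend on $x\in\gamma$. It is finite if and only if $DP(0)$ has bounded powers. It is at least the length of $\gamma$.
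\end{lemma}

\begin{proof}
The map $\Lambda_t=D\Phi_t(x)^{-T}$ sends $u(x)^\perp$ onto $u(\Phi_tx)^\perp$. Since $\det D\Phi_t=1$, we have
\[
\Lambda_t\xi\times\Lambda_t\xi'=D\Phi_t(x)(\xi\times\xi').
\]
So $\Lambda_t$ multiplies areas in these planes by $|u(\Phi_tx)|/|u(x)|$. The function $\det^{1/2}$ is concave on positive $2\times2$ matrices. Hence
\[
|u(x)|(\det q_{\tau,x})^{\frac12}\ge\frac1\tau\int_0^\tau|u(\Phi_tx)|\,dt ,
\]
which gives the comparison with the length.

Let $\Lambda=\Lambda_{T_\gamma}\in SL(u(x)^\perp)$. It is conjugate to $DP(0)^{-T}$, and
\[
q_{kT_\gamma,x}(\xi)=\frac1k\sum_{i=0}^{k-1}q_{T_\gamma,x}(\Lambda^i\xi).
\]
If the powers of $\Lambda$ are bounded, these averages converge, and so does $q_{\tau,x}$. The limits at different points of $\gamma$ correspond under $\Lambda_t$. By the area formula above, they give the same value of $L(\gamma)$.

If the powers are unbounded, then the Hilbert-Schmidt norms $|\Lambda^i|$ tend to infinity as $|i|\to\infty$. In this case
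\[
\det\Big(\frac1k\sum_{i=0}^{k-1}(\Lambda^i)^T\Lambda^i\Big)=\frac1{2k^2}\sum_{i,j=0}^{k-1}|\Lambda^{i-j}|^2\to\infty ,
\]
and so $\det q_{\tau,x}\to\infty$.
\end{proof}

The second lemma shows that (H1) can be achieved by a small change of speed along the streamlines.

\begin{lemma}\label{lem:generic}
Let $\Omega=\T^3$. The smooth divergence-free fields satisfying (H1) form a $G_\delta$ set. Suppose that $u$ has a non-constant first integral in $H^1$, as it does if it has a core. Then $u$ is a $C^\infty$ limit of fields in this set whose streamlines are diffeomorphic images of those of $u$.
\end{lemma}

\begin{proof}
Consider the fields that have an eigenfunction with $\|f\|_2=1$, $\|\nabla f\|_2\le k$ and $|\lambda|\ge1/k$. By compactness they form a closed set for each $k$. This proves the first assertion.

For a continuous function $b$, let $\bar b$ be its time average along $\Phi_t$. Take $b=\sum_i\omega_i\ep_ib_i$, where the smooth functions $b_i$ are dense in $C(\T^3)$, the numbers $\ep_i>0$ decay so fast that $b$ is smooth, and the $\omega_i$ are independent and uniform in $[0,1]$.

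If two points have different ergodic measures, then $\bar b$ takes different values at them with probability one. By Fubini's theorem we can fix $b$ for which this holds for almost all such pairs. Consequently, if $\bar b$ is constant on a set, then every invariant function is constant almost everywhere on that set. Subtracting a constant, we assume $\int b=0$.

Suppose that for uncountably many small $s$ there are $\lambda_s\in\R\setminus\{0\}$ and $f_s\in H^1$ with
\[
\|f_s\|_2=1,\qquad u\cdot\nabla f_s=i\lambda_s(1+sb)f_s .
\]
By separability there are $s_j\to s$, $s_j\ne s$, with $f_{s_j}\to f_s$ in $L^2$. For every bounded invariant function $\psi$ we have $\int\psi\,u\cdot\nabla(f_{s_j}\overline{f_s})=0$. This means that
\[
\int\psi\,(\alpha_j+\alpha'_jb)f_{s_j}\overline{f_s}=0,\qquad(\alpha_j,\alpha_j')=(\lambda_{s_j}-\lambda_s,\ s_j\lambda_{s_j}-s\lambda_s)\ne0 .
\]

Normalize $(\alpha_j,\alpha_j')$ and pass to the limit. Since $|f_s|$ is invariant, we find that $\alpha+\alpha'\bar b=0$ on $\{f_s\ne0\}$ for some $(\alpha,\alpha')\ne0$. Thus $\bar b$ is constant on $\{f_s\ne0\}$, and so is $|f_s|$. An $H^1$ function with at most two values is constant, so $f_s\ne0$ almost everywhere. Then all invariant functions are constant, contrary to the assumption.

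Hence $u/(1+sb)$ has no $H^1$ eigenfunction with a non-zero eigenvalue, for all but countably many small $s$. This field preserves the measure $(1+sb)\,dx$. By Moser's theorem \cite{Moser}, there are diffeomorphisms that carry this measure to $dx$ and tend to the identity in $C^\infty$ as $s\to0$. The push-forwards of $u/(1+sb)$ are the required fields.
\end{proof}

\end{document}
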